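\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{lemma}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[de]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Out}{\mathrm{Out}}

\title{A short proof of the central limit theorems\\ for mapping class groups and $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Horbez proved central limit theorems, under a second moment assumption, for the growth of simple closed curves under random mapping classes, and for the growth of primitive conjugacy classes under random outer automorphisms of $F_N$. We give a short common proof. The geometry enters through the north--south dynamics of a single pseudo-Anosov or fully irreducible element. The main probabilistic step is to compute the expectations of two products, integrating one forwards and the other backwards in time. This replaces both the boundary theory of the original proof and the pivotal times of the later ones.
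\end{abstract}

\tableofcontents

\section*{Introduction}

The model for noncommutative central limit theorems is the statement that $\log\|A_n\dots A_1v\|$ has Gaussian fluctuations when the $A_i$ are independent random matrices with a suitable common law. It originates in work of Furstenberg--Kesten \cite{FK60} and Le Page \cite{LP82}. Benoist--Quint obtained it under a second moment assumption \cite{BQ16a}, and did the same for the word length in a hyperbolic group \cite{BQ16b}.

In the analogous problems for surfaces and free groups, the vector $v$ becomes a curve or a conjugacy class. The laws of large numbers are due to Karlsson \cite{Kar14} and Horbez \cite{Hor16a}, and the central limit theorems to Horbez \cite{Hor18}. Our purpose is to give a simpler proof of the latter.

Throughout, $\Gamma_\mu$ denotes the semigroup generated by the support of a probability measure $\mu$, and $\mathcal{N}_V$ denotes the centered Gaussian law of variance $V\ge 0$.

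\paragraph*{Central limit theorem on mapping class groups.}
Fix a closed, connected, oriented surface $S$ with a hyperbolic metric $\rho$. Write $\mathcal{S}$ for the set of isotopy classes of essential simple closed curves, and $l_\rho(c)$ for the length of the geodesic representative of $c\in\mathcal{S}$. We call a probability measure $\mu$ on $\Mod(S)$ \emph{nonelementary} if $\Gamma_\mu$ contains a pseudo-Anosov element and generates a group which is not virtually cyclic. This includes the measures of \cite{Hor18}, for which $\Gamma_\mu$ is a group containing two independent pseudo-Anosov elements.

\begin{theo}[Horbez]\label{th-mod}
Suppose that $\mu$ is a nonelementary probability measure on $\Mod(S)$ whose second moment for the Teichm\"uller metric is finite. Then its drift $\lambda$ for this metric is positive, and there is $V\ge 0$ such that every continuous $F:\R\to\R$ with compact support satisfies
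$$\lim_{n\to+\infty}\int_{\Mod(S)}F\left(\frac{\log l_\rho(\Phi(c))-n\lambda}{\sqrt n}\right)d\mu^{\ast n}(\Phi)=\int_\R F\,d\mathcal{N}_V$$
for all $c\in\mathcal{S}$. With $l_\rho(\Phi(c))/l_\rho(c)$ in place of $l_\rho(\Phi(c))$, the convergence is uniform over $c\in\mathcal{S}$. If $\Gamma_\mu$ is a group, then $V>0$.
\end{theo}

The uniformity in $c$ asserted in \cite{Hor18} has to be read with this normalization, which is that of the length cocycle used in the proof there. Without it, the integral on the left tends to $0$ when $n$ is fixed and $l_\rho(c)\to+\infty$. The same comment applies to the next theorem.

\paragraph*{Central limit theorem on $\Out(F_N)$.}
Fix $N\ge 2$ and a basis of $F_N$. Write $\mathcal{P}_N$ for the set of conjugacy classes of primitive elements, and $\|c\|$ for the cyclically reduced length of $c\in\mathcal{P}_N$. An element of $\Out(F_N)$ is \emph{fully irreducible} if none of its positive powers fixes the conjugacy class of a proper free factor. We call $\mu$ \emph{nonelementary} if $\Gamma_\mu$ contains a fully irreducible element and generates a group which is not virtually cyclic. Again this includes the measures of \cite{Hor18}; see Section \ref{sec-nonel}.

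\begin{theo}[Horbez]\label{th-out}
Suppose that $\mu$ is a nonelementary probability measure on $\Out(F_N)$ whose second moment for the Lipschitz metric on outer space is finite. Then its drift $\lambda$ for this metric is positive, and there is $V\ge 0$ such that every continuous $F:\R\to\R$ with compact support satisfies
$$\lim_{n\to+\infty}\int_{\Out(F_N)}F\left(\frac{\log\|\Phi(c)\|-n\lambda}{\sqrt n}\right)d\mu^{\ast n}(\Phi)=\int_\R F\,d\mathcal{N}_V$$
for all $c\in\mathcal{P}_N$. With $\|\Phi(c)\|/\|c\|$ in place of $\|\Phi(c)\|$, the convergence is uniform over $c\in\mathcal{P}_N$. If $\Gamma_\mu$ is a group, then $V>0$.
\end{theo}

\paragraph*{Strategy of proofs.}
Two approaches are known to us. Horbez follows Benoist--Quint and solves a cohomological equation on a horoboundary. This requires large deviation estimates in the curve graph or the free factor graph, which are then lifted by means of contraction properties of Teichm\"uller geodesics or folding paths. Choi \cite{Cho23,ChoI,ChoIII} recovers the central limit theorem for the displacement without using boundaries. He proves alignment lemmas for chains of contracting axes, runs Gou\"ezel's inductive construction of pivotal times \cite{Gou22}, deduces deviation inequalities, and concludes by the method of Mathieu--Sisto \cite{MS20}.

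We also go through a deviation inequality, but we prove it directly, without geodesics or pivotal times. Let $\ell$ be the length function, and set
$$\sigma(g,c):=\log\frac{\ell(gc)}{\ell(c)},\qquad \kappa(g):=\sup_c\sigma(g,c),\qquad \Delta(g,c):=\kappa(g)-\sigma(g,c).$$
The \emph{defect} $\Delta(g,c)$ measures how far $c$ is from being maximally stretched by $g$. Let $g_n$ be the random walk. The proof has three steps.

\begin{enumerate}
\item North--south dynamics and compactness give three elements $a_1,a_2,a_3\in\Gamma_\mu$ with the following property. Each $c$ forbids one of them, each group element $h$ forbids one of them, and $\Delta(h,a_ic)$ is uniformly bounded when $a_i$ is forbidden by neither.
\item Write $g_n=h\,a_i\,g$ at an occurrence of some $a_i$. If $a_i$ is forbidden neither by the past $gc$ nor by the future $h$, then $\Delta(g_n,c)$ is bounded in terms of $g$ alone. If this fails at each of the first $t$ occurrences, then either the past or the future forbids at least half of them. But reading the word in one direction, the past forbids each occurrence with conditional probability $1/3$. Reading it in the other direction, the same is true of the future. So failure is exponentially unlikely in $t$, and $\Delta(g_n,c)$ is bounded in $L^2$.
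\item Cut the walk into long blocks. By the previous step, the fluctuations of $\sigma(g_n,c)$ are close to those of the sum of the values of $\kappa$ on the blocks, to which the classical central limit theorem applies.
\end{enumerate}

Several ideas here are borrowed. The triple of Step 1 is a variant of the Schottky sets of Boulanger--Mathieu--Sert--Sisto \cite{BMSS23}, whose linear ancestor is due to Abels--Margulis--Soifer \cite{AMS95}. Bestvina--Feighn \cite{BF10} use continuity of the length pairing near fixed points in a similar way. Isolating Schottky steps inside a convolution power is as in \cite{Gou22}, and bounding a deviation by the initial segment that precedes a well-placed Schottky step is as in \cite{ChoI}. Step 3 is a version for cocycles of the argument of \cite{MS20}, written with a martingale correction in the manner of Gordin \cite{Gor69} and \cite{BQ16a}. What we have not found in the literature is the two-directional count of Step 2. It compares a single step with the entire past and the entire future, so that no chain of aligned steps has to be built. This is why the qualitative input of Step 1 is enough.

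\paragraph*{Structure of the paper.}
Section \ref{sec-clt} contains Step 3, and Section \ref{sec-dev} contains Steps 2 and 1. Both are self-contained. Sections \ref{sec-mod} and \ref{sec-out} state the classical deterministic facts which allow us to apply them to $\Mod(S)$ and to $\Out(F_N)$.

\section{A central limit theorem for length cocycles}\label{sec-clt}

\subsection{General definitions and notations}

Let $G$ be a countable group acting on a nonempty set $\CC$, and let $\ell:\CC\to(0,+\infty)$. Define $\sigma$, $\kappa$ and $\Delta$ as in the introduction, and assume that $\kappa$ takes finite values. Set
$$|g|:=\sup_{c\in\CC}|\sigma(g,c)|=\max(\kappa(g),\kappa(g^{-1})).$$
The cocycle relation $\sigma(hg,c)=\sigma(h,gc)+\sigma(g,c)$ shows that $\kappa$ and $|\cdot|$ are subadditive, and that
\begin{equation}\label{eq-defect}
0\le\Delta(g,c)\le 2|g|,\qquad \Delta(hg,c)\le\Delta(h,gc)+2|g|.
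\end{equation}

Let $\mu$ be a probability measure on $G$ with \emph{finite second moment}, meaning that $\int_G|g|^2d\mu(g)<+\infty$. Let $g_n:=s_n\dots s_1$, where the $s_i$ are independent with law $\mu$. By subadditivity, the \emph{drift}
$$\lambda:=\lim_{n\to+\infty}\frac1n\E\kappa(g_n)=\inf_{n\ge1}\frac1n\E\kappa(g_n)$$
is a well-defined real number. By Kingman's theorem, it is also the almost sure limit of $\kappa(g_n)/n$. The $L^2$ norm of a random variable is denoted by $\|\cdot\|_2$.

\subsection{Central limit theorem}

\begin{theo}\label{th-gen}
Assume that $\mu$ has finite second moment, and that
\begin{equation}\label{eq-D}
K:=\sup_{n\ge0}\ \sup_{c\in\CC}\|\Delta(g_n,c)\|_2<+\infty.\tag{D}
\end{equation}
Let $W_{n,c}:=(\sigma(g_n,c)-n\lambda)/\sqrt n$. Then there is $V\ge0$ such that every continuous $F:\R\to\R$ with compact support satisfies
$$\lim_{n\to+\infty}\ \sup_{c\in\CC}\left|\E F(W_{n,c})-\int_\R F\,d\mathcal{N}_V\right|=0.$$
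\end{theo}

\begin{proof}
\emph{The mean.} For all $c$ we have $\E\kappa(g_n)-K\le\E\sigma(g_n,c)\le\E\kappa(g_n)$. The cocycle relation and independence then give $\E\kappa(g_{kn})\ge\E\sigma(g_{kn},c)\ge k(\E\kappa(g_n)-K)$. Letting $k\to+\infty$, we get
\begin{equation}\label{eq-mean}
n\lambda\le\E\kappa(g_n)\le n\lambda+K.
\end{equation}
Hence the functions $f_n(c):=\E\sigma(g_n,c)-n\lambda$ satisfy $|f_n|\le K$.

\medskip\noindent\emph{Comparison with independent blocks.} Fix $m\ge1$, let $k:=\lfloor n/m\rfloor$, and put
$$b_j:=s_{jm}\dots s_{(j-1)m+1},\qquad c_j:=g_{jm}c,\qquad Z_j:=\kappa(b_j)-\E\kappa(g_m).$$
Denote by $\E_j$ the conditional expectation given $b_1,\dots,b_j$, and consider the martingale
$$M_j:=\E_j[\sigma(g_{km},c)-km\lambda]=\sigma(g_{jm},c)-jm\lambda+f_{(k-j)m}(c_j),\qquad 0\le j\le k.$$
The variable $D_j:=M_j-M_{j-1}-Z_j$ satisfies $\E_{j-1}D_j=0$. It differs from
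$$R_j:=f_{(k-j)m}(c_j)-\Delta(b_j,c_{j-1})$$
by a function of $b_1,\dots,b_{j-1}$, so $D_j=R_j-\E_{j-1}R_j$. As $b_j$ is independent of $c_{j-1}$, condition \eqref{eq-D} gives $\|D_j\|_2\le\|R_j\|_2\le2K$. The $D_j$ are orthogonal and $|M_0|\le K$, whence
$$\|M_k-(Z_1+\dots+Z_k)\|_2\le K+2K\sqrt k.$$
The last $n-km$ steps contribute $\|\sigma(g_n,c)-n\lambda-M_k\|_2\le m(\||s_1|\|_2+|\lambda|)$. Setting $\Sigma_{n,m}:=(Z_1+\dots+Z_k)/\sqrt n$, we conclude that
\begin{equation}\label{eq-approx}
\limsup_{n\to+\infty}\ \sup_{c\in\CC}\|W_{n,c}-\Sigma_{n,m}\|_2\le\frac{2K}{\sqrt m}.
\end{equation}

\medskip\noindent\emph{Passing to the limit.} The $Z_j$ are independent, identically distributed and centered, and do not depend on $c$. Let $V_m:=\mathrm{Var}(\kappa(g_m))/m$. As $n\to+\infty$, we have $\|\Sigma_{n,m}\|_2\to\sqrt{V_m}$, and the law of $\Sigma_{n,m}$ tends to $\mathcal{N}_{V_m}$ by the classical central limit theorem. Applying \eqref{eq-approx} to two integers $m,m'$ gives
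\begin{equation}\label{eq-cauchy}
\left|\sqrt{V_m}-\sqrt{V_{m'}}\right|\le\frac{2K}{\sqrt m}+\frac{2K}{\sqrt{m'}},
\end{equation}
so $V_m$ converges to some $V\ge0$. If $F$ is bounded and $A$-Lipschitz, then \eqref{eq-approx} also gives
$$\limsup_{n\to+\infty}\ \sup_{c\in\CC}\left|\E F(W_{n,c})-\int_\R F\,d\mathcal{N}_{V_m}\right|\le\frac{2KA}{\sqrt m}.$$
Letting $m\to+\infty$ proves the theorem for such $F$. Every continuous function with compact support is a uniform limit of bounded Lipschitz functions.
\end{proof}

The next statement is only needed for the two positivity assertions in Theorems \ref{th-mod} and \ref{th-out}.

\begin{lemma}\label{lem-pos}
In Theorem \ref{th-gen}, assume moreover that $\kappa\ge0$, that the sets $\{\kappa\le R\}$ are finite, and that $\Gamma_\mu$ is infinite. Then $\lambda>0$. If $\Gamma_\mu$ contains the identity $e$, then $V>0$.
\end{lemma}

\begin{proof}
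If $\lambda=0$, the measures $\mu^{\ast n}$ are tight by \eqref{eq-mean}. A limit of their Ces\`aro averages is then a probability measure $\nu$ on $G$ with $\mu\ast\nu=\nu$. Its atoms of maximal mass form a finite nonempty set invariant under $\Gamma_\mu$, which is absurd.

If $V=0$, then \eqref{eq-mean} and \eqref{eq-cauchy} give $\|\kappa(g_n)-n\lambda\|_2\le3K$ for all $n$. By Chebyshev's inequality, there is $j_0$ such that the total variation distance between $\mu^{\ast n}$ and $\mu^{\ast(n+j)}$ is at least $1/2$ for all $n$ and all $j\ge j_0$. Suppose that $e\in\Gamma_\mu$, and write $\mu^{\ast r}=(1-q)\delta_e+q\mu'$ for some $r\ge1$, some $q\in(0,1)$ and some probability measure $\mu'$. The distance between $\mu^{\ast rn}$ and $\mu^{\ast r(n+j_0)}$ is at most the distance between the binomial laws of parameters $(n,q)$ and $(n+j_0,q)$. This tends to $0$ as $n\to+\infty$, a contradiction.
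\end{proof}

\section{Deviation results for random walks}\label{sec-dev}

We keep the notations of Section \ref{sec-clt}.

\subsection{A deviation estimate from Schottky triples}

\begin{de}
A \emph{Schottky triple} for $\mu$ consists of elements $a_1,a_2,a_3$ in the support of one convolution power $\mu^{\ast r}$, $r\ge1$, for which there exist $C\ge0$ and maps $u:\CC\to\{1,2,3\}$ and $v:G\to\{1,2,3\}$ such that
$$\Delta(h,a_ic)\le C\qquad\text{for all $h\in G$, $c\in\CC$ and $i\notin\{u(c),v(h)\}$.}$$
\end{de}

\begin{prop}\label{prop-dev}
If $\mu$ has finite second moment and admits a Schottky triple, then \eqref{eq-D} holds.
\end{prop}

\begin{proof}
Let $p:=\frac13\min_i\mu^{\ast r}(a_i)$, so that $\mu^{\ast r}\ge p(\delta_{a_1}+\delta_{a_2}+\delta_{a_3})$. We can thus choose independent, identically distributed pairs $(b_j,I_j)\in G\times\{0,1,2,3\}$ such that $b_j$ has law $\mu^{\ast r}$ and, for $i=1,2,3$, the event $\{I_j=i\}$ has probability $p$ and implies $b_j=a_i$.

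Fix $c\in\CC$ and $n=kr+q$ with $0\le q<r$. Let $w$ have law $\mu^{\ast q}$ and be independent of the pairs. Then $g:=wb_k\dots b_1$ has the law of $g_n$. For $0\le j\le k$, put
$$c_j:=b_j\dots b_1c,\qquad h_j:=wb_k\dots b_{j+1}.$$
Call an index $j\in\{1,\dots,k\}$ \emph{good} if $I_j\notin\{0,u(c_{j-1}),v(h_j)\}$. In that case $\Delta(h_j,c_j)\le C$.

For $0\le t\le k$, let $B_t$ be the event that none of $1,\dots,t$ is good. Let $\mathcal{F}_{>t}$ be the $\sigma$-algebra generated by $w$ and the pairs of index greater than $t$. We claim that
\begin{equation}\label{eq-key}
\PP[B_t\mid\mathcal{F}_{>t}]\le\theta^t,\qquad\text{where }\theta:=1-p/6.
\end{equation}

For $i\in\{0,1,2,3\}$ and $i'\in\{1,2,3\}$, define the weight
$$\omega(i,i'):=\begin{cases}1&\text{if }i=0,\\ 3/2&\text{if }i=i',\\ 2/3&\text{otherwise.}\end{cases}$$
For each fixed $i'$ we have $\E\,\omega(I_j,i')=1-3p+\frac32p+\frac43p=\theta$. Let
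$$P_j:=\omega(I_j,u(c_{j-1})),\qquad Q_j:=\omega(I_j,v(h_j)).$$
If $j$ is not good, then either $P_j=Q_j=1$ or one of them equals $3/2$, so $P_jQ_j\ge1$. The inequality between geometric and arithmetic means therefore gives
$$\mathbf{1}_{B_t}\le\tfrac12\,(P_1\cdots P_t+Q_1\cdots Q_t).$$
Condition on $\mathcal{F}_{>t}$. In the first product, integrate out the pairs in the order $t,t-1,\dots,1$. Since $c_{j-1}$ and $P_1,\dots,P_{j-1}$ do not involve the $j^{\text{th}}$ pair, each integration yields a factor $\theta$. In the second product, use the order $1,2,\dots,t$. Since $h_j$ and $Q_{j+1},\dots,Q_t$ do not involve the $j^{\text{th}}$ pair, each integration again yields a factor $\theta$. Both products thus have conditional expectation $\theta^t$, which proves \eqref{eq-key}.

Let $\tau$ be the first good index, with $\tau:=k$ if there is none. As $h_k=w$, we have $\Delta(h_\tau,c_\tau)\le C+2|w|$ in either case. By \eqref{eq-defect},
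$$\Delta(g,c)\le\Delta(h_\tau,c_\tau)+2\sum_{j=1}^{\tau}|b_j|\le C+2|w|+2\sum_{j=1}^{k}|b_j|\,\mathbf{1}_{B_{j-1}}.$$
Both $|w|$ and $|b_j|$ have $L^2$ norm at most $L:=r\||s_1|\|_2$. Since $b_j$ is $\mathcal{F}_{>j-1}$-measurable, \eqref{eq-key} gives $\E[|b_j|^2\mathbf{1}_{B_{j-1}}]\le L^2\theta^{j-1}$. Hence
$$\|\Delta(g,c)\|_2\le C+2L+\frac{2L}{1-\sqrt\theta},$$
a bound which depends on neither $n$ nor $c$.
\end{proof}

\subsection{Schottky triples from north--south dynamics}\label{sec-ns}

Let $X$ and $Y$ be compact metrizable spaces on which $G$ acts by homeomorphisms. Let $c\mapsto[c]$ be an equivariant map from $\CC$ to $X$, and let $o\in Y$. We consider two hypotheses.

\begin{itemize}
\item \textbf{(H1)} There is a continuous function $\iota:Y\times X\to[0,1]$, whose zero set is $G$-invariant, such that $\iota(h^{-1}o,[c])=e^{-\Delta(h,c)}$ for all $h\in G$ and $c\in\CC$.
\item \textbf{(H2)} The group generated by $\Gamma_\mu$ is not virtually cyclic, and there are $\phi\in\Gamma_\mu$, $x_\pm\in X$ and $y_+\in Y$ such that
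\begin{enumerate}
\item[(a)] $\phi^n\to x_+$ uniformly on compact subsets of $X\smallsetminus\{x_-\}$ as $n\to+\infty$,
\item[(b)] $\iota(y,x_+)>0$ for all $y\ne y_+$,
\item[(c)] the stabilizers of $x_-$ and of $y_+$ in $G$ are virtually cyclic.
\end{enumerate}
\end{itemize}

\begin{rk}\label{rk-pairing}
In both applications, (H1) arises as follows. The spaces $X$ and $Y$ are the projectivizations of two cones, which carry a continuous $G$-invariant pairing $\langle y,x\rangle\ge0$, homogeneous of degree one in each variable. The set $\CC$ maps equivariantly to the first cone, with dense image in $X$. The function $\langle o,\cdot\rangle$ is positive and extends $\ell$, and no function $\langle y,\cdot\rangle$ vanishes identically. Then
$$\iota([y],[x]):=\frac{\langle y,x\rangle}{\langle o,x\rangle}\bigg/\max_{[x']\in X}\frac{\langle y,x'\rangle}{\langle o,x'\rangle}$$
is continuous, because $X$ is compact, and has the same zeros as the pairing. For $y=h^{-1}o$ and $x=c$, the numerator is $e^{\sigma(h,c)}$, and the denominator is $e^{\kappa(h)}$ by density.
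\end{rk}

\begin{prop}\label{prop-schottky}
Under \textbf{(H1)} and \textbf{(H2)}, the measure $\mu$ admits a Schottky triple.
\end{prop}

\begin{proof}
The set $\Gamma_\mu y_+$ is infinite. Otherwise every element of $\Gamma_\mu$ would permute it, and the group generated by $\Gamma_\mu$ would be virtually cyclic by (c). For the same reason $\Gamma_\mu^{-1}x_-$ is infinite.

For each $\gamma\in\Gamma_\mu$, choose $d(\gamma)\ge1$ with $\mu^{\ast d(\gamma)}(\gamma)>0$. By the pigeonhole principle, there are $\alpha_1,\alpha_2,\alpha_3\in\Gamma_\mu$ such that the points $\alpha_iy_+$ are distinct and the integers $d(\alpha_i)$ agree modulo $d(\phi)$. Likewise, there are $\beta_1,\beta_2,\beta_3\in\Gamma_\mu$ such that the points $\beta_i^{-1}x_-$ are distinct and the $d(\beta_i)$ agree modulo $d(\phi)$. We can then find arbitrarily large $n_1,n_2,n_3$ for which the elements
$$a_i:=\alpha_i\phi^{n_i}\beta_i$$
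lie in the support of one convolution power of $\mu$.

Choose pairwise disjoint open sets $U_i\ni\beta_i^{-1}x_-$ in $X$, and pairwise disjoint open sets $U'_i\ni\alpha_iy_+$ in $Y$. By (b) and the invariance of the zero set, $\iota(\cdot,\alpha_ix_+)$ is positive on the compact set $Y\smallsetminus U_i'$. So there are $C\ge0$ and neighborhoods $O_i$ of $\alpha_ix_+$ such that $\iota\ge e^{-C}$ on $(Y\smallsetminus U'_i)\times O_i$. The compact set $\beta_i(X\smallsetminus U_i)$ misses $x_-$. By (a), we may therefore take the $n_i$ so large that $a_i(X\smallsetminus U_i)\subseteq O_i$.

By (H1), we now have $\Delta(h,a_ic)\le C$ whenever $[c]\notin U_i$ and $h^{-1}o\notin U'_i$. Let $u(c)$ be the index $i$ with $[c]\in U_i$, and let $v(h)$ be the index $i$ with $h^{-1}o\in U'_i$, taking the value $1$ when there is no such index.
\end{proof}

\section{Central limit theorem on mapping class groups}\label{sec-mod}

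Here $G=\Mod(S)$, $\CC=\mathcal{S}$ and $\ell=l_\rho$. The basepoint $o$ is the point of the Teichm\"uller space $\mathcal{T}(S)$ defined by $\rho$.

\subsection{Background on mapping class groups}

\paragraph*{The length pairing.}
Let $X:=\mathcal{PMF}$ be the sphere of projective measured foliations, in which $\mathcal{S}$ is dense, and let $Y:=\mathcal{T}(S)\cup\mathcal{PMF}$ be Thurston's compactification \cite{FLP79}. Bonahon \cite{Bon88} realizes the cones over $X$ and $Y$ inside the space of geodesic currents on $S$. His intersection form is a continuous, bihomogeneous, invariant pairing $\langle y,x\rangle$ between them. It is the hyperbolic length of $x$, which is positive, when $y\in\mathcal{T}(S)$, and the geometric intersection number when $y$ is a foliation. Every nonzero measured foliation intersects some curve. We are thus in the situation of Remark \ref{rk-pairing}.

\paragraph*{Pseudo-Anosov elements.}
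The following facts are classical, see \cite{FLP79,Iva92,MP89}. The second reflects the minimality and unique ergodicity of the invariant foliations.

\begin{prop}\label{prop-pa}
A pseudo-Anosov element $\phi$ has two fixed points $x_\pm\in X$, and $\phi^n\to x_+$ uniformly on compact subsets of $X\smallsetminus\{x_-\}$. The only point of $Y$ whose pairing with $x_+$ vanishes is $x_+$ itself. The stabilizers of $x_+$ and $x_-$ in $\Mod(S)$ are virtually cyclic.
\end{prop}

\paragraph*{The Teichm\"uller metric.}
Kerckhoff \cite{Ker80} showed that extremal length extends continuously to measured foliations, and that
$$d_{\mathcal{T}}(\Phi o,o)=d_{\mathcal{T}}(o,\Phi^{-1}o)=\log\sup_{c\in\mathcal{S}}\frac{\mathrm{Ext}_o(\Phi(c))^{1/2}}{\mathrm{Ext}_o(c)^{1/2}}.$$
The ratio $\mathrm{Ext}_o^{1/2}/l_\rho$ is continuous and positive on the compact space $X$. Hence
\begin{equation}\label{eq-teich}
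\sup_{\Phi\in\Mod(S)}|\kappa(\Phi)-d_{\mathcal{T}}(\Phi o,o)|<+\infty.
\end{equation}
Moments and drift for $d_{\mathcal{T}}$ refer to the function $d_{\mathcal{T}}(\Phi o,o)$. A change of basepoint modifies this function by a bounded amount.

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{th-mod}]
By \eqref{eq-teich} and the symmetry of $d_{\mathcal{T}}$, the measure $\mu$ has finite second moment in the sense of Section \ref{sec-clt}, and the two notions of drift agree. Remark \ref{rk-pairing} gives (H1), and Proposition \ref{prop-pa} gives (H2) with $y_+=x_+$. By Propositions \ref{prop-schottky} and \ref{prop-dev}, condition \eqref{eq-D} holds.

Theorem \ref{th-gen} now gives the uniform convergence for $l_\rho(\Phi(c))/l_\rho(c)$. For fixed $c$ the denominator can be dropped, since $F$ is uniformly continuous and $\log l_\rho(c)/\sqrt n\to0$.

Finally, $\kappa\ge0$ because $\ell$ attains its minimum, and the sets $\{\kappa\le R\}$ are finite because the action on $\mathcal{T}(S)$ is metrically proper. So Lemma \ref{lem-pos} applies.
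\end{proof}

\section{Central limit theorem on $\Out(F_N)$}\label{sec-out}

Here $G=\Out(F_N)$, $\CC=\mathcal{P}_N$ and $\ell=\|\cdot\|$. The basepoint $o$ of outer space $CV_N$ is the Cayley tree of the chosen basis. The group acts on trees on the left, so that translation lengths satisfy $\|\Phi(c)\|_{\Phi T}=\|c\|_T$.

\subsection{Background on $\Out(F_N)$}

\paragraph*{The length pairing.}
Let $Y:=\overline{CV_N}$ be the compactification of outer space by projective classes of very small $F_N$-trees. Let $X$ be the closure, in the compact space of projective currents on $F_N$, of the classes of the counting currents $\eta_c$ with $c\in\mathcal{P}_N$. Kapovich--Lustig \cite{KL09} constructed a continuous, bihomogeneous, invariant pairing between very small trees and currents, such that $\langle T,\eta_c\rangle=\|c\|_T$. The function $\langle o,\cdot\rangle$ is positive on nonzero currents.

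A tree in $Y$ has no global fixed point. By Serre's lemma, some basis element, or some product of two distinct basis elements, has positive translation length in it. These elements are primitive, so we are again in the situation of Remark \ref{rk-pairing}.

\paragraph*{Fully irreducible elements.}
The next statement covers all fully irreducible elements, whether or not they are induced by surface homeomorphisms.

\begin{prop}\label{prop-iwip}
Let $\phi\in\Out(F_N)$ be fully irreducible.
\begin{enumerate}
\item There are $x_\pm\in X$ such that $\phi^{\pm n}\to x_\pm$ uniformly on compact subsets of $X\smallsetminus\{x_\mp\}$.
\item For each sign, exactly one point $y_\pm\in Y$ has vanishing pairing with $x_\pm$. The points $y_\pm$ are the attracting and repelling trees of $\phi$.
\item The stabilizers of $y_+$ and $y_-$ in $\Out(F_N)$ are virtually cyclic.
\end{enumerate}
\end{prop}

The first assertion goes back to Martin \cite{Mar95}. The first two can be found in \cite[4.11--4.13]{BF10}; see also \cite[Theorem 1.3]{KL10} and \cite{Uya14,Uya15}. The third is due to Bestvina--Feighn--Handel \cite{BFH97}, and appears in this form in \cite[Corollary 1.2]{KL11}.

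\paragraph*{The Lipschitz metric.}
By White's formula \cite[Proposition 3.15]{FM11}, the distance $d_{CV_N}(T,T')$ between trees of equal covolume is the logarithm of the maximum of $\|c\|_{T'}/\|c\|_T$, and this maximum is attained at a primitive class. Thus
\begin{equation}\label{eq-white}
\kappa(\Phi)=d_{CV_N}(o,\Phi^{-1}o)=d_{CV_N}(\Phi o,o).
\end{equation}
As in \cite{Hor18}, moments and drift for $d_{CV_N}$ refer to this function. Since $d_{CV_N}$ is quasi-symmetric on the thick part of outer space \cite{AKB12}, there is $M>0$ such that
\begin{equation}\label{eq-sym}
\kappa(\Phi^{-1})\le M\kappa(\Phi)+M\qquad\text{for all }\Phi\in\Out(F_N).
\end{equation}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem \ref{th-out}]
By \eqref{eq-white} and \eqref{eq-sym}, the measure $\mu$ has finite second moment in the sense of Section \ref{sec-clt}, and the two notions of drift agree. Remark \ref{rk-pairing} gives (H1). Proposition \ref{prop-iwip} gives (H2), because its second assertion shows that the stabilizer of $x_-$ fixes $y_-$.

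Propositions \ref{prop-schottky} and \ref{prop-dev} and Theorem \ref{th-gen} give the uniform convergence for $\|\Phi(c)\|/\|c\|$, and the denominator can be dropped for fixed $c$ as before. Lemma \ref{lem-pos} applies since $\ell$ attains its minimum and the action on $CV_N$ is metrically proper.
\end{proof}

\subsection{Comparison of the nonelementarity assumptions}\label{sec-nonel}

It remains to check that our assumption on $\mu$ follows from the one in \cite{Hor18}. There, the group $H$ generated by the support of $\mu$ is required to satisfy:
\begin{itemize}
\item[$(\ast)$] $H$ is not virtually cyclic, and no finite index subgroup of $H$ fixes the conjugacy class of a proper free factor.
\end{itemize}
The Handel--Mosher alternative (\cite{HM09}, and \cite{Hor16b} for arbitrary subgroups) says that such a group contains a fully irreducible element. The proof in \cite[Section 4]{Hor18} assumes in addition that $\Gamma_\mu=H$, and in that case there is nothing more to check.

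The introduction of \cite{Hor18} mentions only $(\ast)$. The following lemma, which is used nowhere else, covers that reading too.

\begin{lemma}
If $H$ satisfies $(\ast)$, then $\Gamma_\mu$ contains a fully irreducible element.
\end{lemma}

\begin{proof}
Let $Z$ be the free factor graph if $N\ge3$. If $N=2$, let $Z$ be the hyperbolic plane, on which $\Out(F_2)=GL(2,\mathbb{Z})$ acts properly. The space $Z$ is Gromov hyperbolic, and the elements acting loxodromically are the fully irreducible ones. They satisfy the WPD condition, so their fixed points at infinity have virtually cyclic stabilizers (see \cite{BF14} for $N\ge3$). As $H$ contains such an element and satisfies $(\ast)$, it has no finite orbit in $Z\cup\partial_\infty Z$.

Fix $z\in Z$. There are $\gamma_n\in\Gamma_\mu$ such that $\gamma_nz$ converges to some $\xi\in\partial_\infty Z$. For $N=2$ this holds because $\Gamma_\mu$ is infinite. For $N\ge3$, the closure of $\Gamma_\mu o$ in $\overline{CV_N}$ carries a $\mu$-stationary probability measure, by compactness. When $H$ has no finite orbit in $Z\cup\partial_\infty Z$, every such measure is concentrated on arational trees \cite{Hor16b}. Finally, a sequence in $CV_N$ converging to an arational tree projects to a sequence in $Z$ converging to a point of $\partial_\infty Z$ \cite{BR15}.

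Choose $s\in\Gamma_\mu$ with $s\xi\ne\xi$. The Gromov products $(\gamma_nz|s\gamma_nz)_z$ are bounded. By hyperbolicity, either $(\gamma_nz|\gamma_n^{-1}z)_z$ or $(s\gamma_nz|\gamma_n^{-1}z)_z$ is bounded along a subsequence. Put $h_n:=\gamma_n$ in the first case and $h_n:=s\gamma_n$ in the second. The distance from $h_n^{-1}z$ to $\gamma_n^{-1}z$ is constant. So $(h_nz|h_n^{-1}z)_z$ is bounded along the subsequence, while $d_Z(z,h_nz)\to+\infty$. This forces $h_n\in\Gamma_\mu$ to be loxodromic for large $n$ in the subsequence.
\end{proof}

\end{document}
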